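\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{exm}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{^{[q]}}
\newcommand{\core}[1]{\operatorname{core}(#1)}
\newcommand{\score}[1]{{*}\text{-}\mathrm{core}(#1)}

\begin{document}

\title{A Frobenius formula for the $*$-core of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{13A30, 13A35, 13B22}
\keywords{tight closure, reduction, core, Frobenius power, test ideal}

\begin{abstract}
Building on work of Fouli, Vassilev and Vraciu, we compute the $*$-core of every ideal $I$ with a $*$-reduction $J$ generated by a regular sequence, in any Noetherian local ring of characteristic $p>0$ with infinite residue field. If the sequence has length $n$, the $*$-core is $J^{[q]}:(I\,I^{[p]}\cdots I^{[q/p]})^{n(p-1)}$ for all $q$ beyond an explicit bound. When $J$ is only a reduction, the same formula gives the ordinary core, with no restriction on $p$. We also weaken their criterion for the equality $\score{I}=J(J:I)$, and prove this equality in every excellent normal local ring when the relations of $J$ have coefficients in a fixed power of the test ideal. Examples show the limits of these results.
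\end{abstract}

\maketitle

\section{Introduction}

Fouli and Vassilev \cite{FV} defined the $*$-core of an ideal $I$ in a ring of characteristic $p>0$ as the intersection of the $*$-reductions of $I$, that is, of the ideals $J$ with $J\subseteq I\subseteq J^*$. It contains $\core{I}$, the intersection of all reductions of $I$. Both intersections are usually infinite, and one would like to compute them from a single $J$.

Fouli, Vassilev and Vraciu \cite[Theorem~3.4]{FVV} gave three colon conditions on a minimal $*$-reduction $J$ which together imply
\begin{equation}\label{old}
\score{I}=J(J:I)=I(J:I)
\end{equation}
in an excellent normal local ring $(R,\m)$ with perfect residue field. They obtained \eqref{old} in three cases: when $R$ is Cohen--Macaulay and $J$ is a parameter ideal two of whose generators are high enough powers of test elements; when the test ideal $\tau$ is $\m$; and for high Frobenius powers when $\tau$ is $\m$-primary. They also showed that \eqref{old} can fail for parameter ideals, and left those $*$-cores undetermined. Their formula was later dualized in \cite[Section~7]{ERV}, and Ales \cite{Al} studied the $*$-core of the maximal ideal of a Stanley--Reisner ring.

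There is a related gap for the ordinary core. Suppose that $I$ has a reduction $J$ generated by a regular sequence of length $n$, with $I^{r+1}=JI^r$, and that the residue field is infinite. After work of Corso, Polini and Ulrich \cite{CPU2} and of Hyry and Smith \cite{HySm}, the formula $\core{I}=J^{r+1}:I^r$ was proved by Huneke and Trung \cite{HT} for Cohen--Macaulay rings of residue characteristic zero, and by Polini and Ulrich \cite{PU} for Gorenstein rings of residue characteristic zero or greater than $r$. It can fail when $p\le r$. In that range, \cite[Theorem~3.4]{PU} gives a different formula for $n=1$, and \cite[Theorem~3.3]{FPU} recovers $J^{r+1}:I^r$ under a hypothesis on the special fiber ring. Fouli \cite{Fo} showed that both formulas can fail for $n\ge2$. We know of no earlier closed formula covering all $n$, $r$ and $p$.

Our main result is such a formula. In any Noetherian local ring of characteristic $p$ with infinite residue field, we prove that
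\begin{equation}\label{new}
\core{I}=J\q:\bigl(I\,I^{[p]}I^{[p^2]}\cdots I^{[q/p]}\bigr)^{n(p-1)}
\end{equation}
for every power $q$ of $p$ with $q>n(\mu(I^{r+1})-1)$. If $J$ is a $*$-reduction, this ideal is also $\score{I}$. In particular, in a Cohen--Macaulay ring it gives the $*$-core of every ideal between a parameter ideal and its tight closure. The proof uses linkage in a truncated polynomial ring over $R$. It needs no test elements, normality, excellence or perfect residue field.

The paper is arranged as follows. Section~2 collects the results that we quote. In Section~3 we first strengthen the criterion of \cite{FVV} (Theorem~\ref{criterion}). For infinite residue fields, one of its three conditions is no longer needed for \eqref{old} and another is weakened. We then show that, in an excellent normal local ring with infinite perfect residue field, $\score{I}=I(J:I)$ for all minimal $*$-reductions $J$ if and only if $J:I$ is independent of $J$ (Theorem~\ref{balanced}). Next we prove \eqref{new} and determine when it reduces to \eqref{old} (Theorems~\ref{maincore} and~\ref{main}). Finally, we prove \eqref{old} in every excellent normal local ring when the relations of $J$ have coefficients in $\tau^N$, where $N$ depends only on the ring (Theorem~\ref{deep}). This contains the theorem of \cite{FVV} on Frobenius powers and removes its hypothesis on the residue field. Section~4 shows that the formula \eqref{new} for the $*$-core can fail over a finite field, and that \eqref{old} can fail for all Frobenius powers when $\tau$ is not $\m$-primary. It also shows that no formula built from the usual ideal operations computes the $*$-core of every ideal.

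\section{Preliminaries}

Throughout, $(R,\m)$ is a Noetherian local ring of characteristic $p>0$ with residue field $k$, and $q,q_0$ are powers of $p$. We write $\mu$ for the minimal number of generators and $R^0$ for the complement of the union of the minimal primes. For a finite set of variables $T$ we put $R(T)=R[T]_{\m R[T]}$. General references for tight closure are \cite{HH1} and \cite{Hu}.

\begin{dfn}
Let $I$ and $J=(f_1,\ldots,f_n)$ be ideals of $R$.
\begin{enumerate}[(a)]
\item The \emph{tight closure} $J^*$ consists of the $x$ such that, for some $c\in R^0$, $cx^q\in J\q$ for all $q\gg0$. The \emph{test ideal} is $\tau=\bigcap_L(L:L^*)$, where $L$ runs over all ideals.
\item The \emph{special tight closure} $J^{*sp}$ of \cite{Vr1} consists of the $x$ such that $x^{q_0}\in(\m J^{[q_0]})^*$ for some $q_0$. It is an ideal between $\m J$ and $J^*$.
\item The $f_i$ are \emph{$*$-independent} if none lies in the tight closure of the ideal generated by the others.
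\item If the $f_i$ generate $J$ minimally, we set
\[\s(J)=\sum_i\bigl((f_1,\ldots,\widehat{f_i},\ldots,f_n):f_i\bigr).\]
This is the ideal generated by the coefficients of the relations on the $f_i$.
\item Following Hern\'andez, Teixeira and Witt \cite{HTW}, we set
\[I^{[q-1]}=\bigl(I\,I^{[p]}\cdots I^{[q/p]}\bigr)^{p-1}.\]
\end{enumerate}
\end{dfn}

Every $*$-reduction is a reduction, because tight closure is contained in integral closure. If $k$ is infinite and $I$ has a reduction with $n$ generators, then every reduction of $I$ contains a reduction with $n$ generators \cite{NR}.

\begin{prop}\label{quoted}
Let $R$ be excellent and normal.
\begin{enumerate}[\upshape(a)]
\item {\rm(\cite[Proposition~2.4]{Ab})} If $f\notin L^*$, there is $q_0$ such that $L\q:f^q\subseteq\m^{[q/q_0]}$ for all $q\ge q_0$. In particular, if $J$ has $*$-independent generators, there is $q_0$ such that $\s(J\q)\subseteq\m^{[q/q_0]}$ for all $q\ge q_0$.
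\item {\rm(\cite[Theorem~2.1]{HV})} If $k$ is perfect, then $J^*=J+J^{*sp}$ for every ideal $J$.
\item {\rm(\cite[Theorems~6.1 and~6.2]{HH2})} If $c\neq0$ and $R_c$ is regular, then a power of $c$ lies in $\tau$. Hence $\tau$ is the unit ideal or contains a regular sequence of length two.
\end{enumerate}
\end{prop}

We also need a classical fact from linkage.

\begin{prop}\label{link}
Let $S$ be a Noetherian local ring, and let $\underline a$ and $\underline b$ be columns of $n$ nonunits with $\underline b=M\underline a$ for a square matrix $M$. If $\underline b$ is a regular sequence, then so is $\underline a$, and $(\underline a)=(\underline b):\det M$.
\end{prop}

Indeed, $(\underline a)$ has grade $n$, so $\underline a$ is a regular sequence. The module $((\underline b):(\underline a))/(\underline b)\cong\operatorname{Ext}^n_S(S/(\underline a),S)\cong S/(\underline a)$ is generated by $\det M$; see \cite{Wi} or \cite[Section~2.3]{BH}.

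\section{Criteria and a closed formula for the $*$-core}

We begin with arbitrary ideals in normal rings.

\begin{setup}\label{setup}
The ring $R$ is excellent and normal, $J=(f_1,\ldots,f_n)$ with the $f_i$ $*$-independent, and $I=J+U$ with $U=(u_1,\ldots,u_s)\subseteq J^{*sp}$. For an $n\times s$ matrix $\lambda$ over $R$, let $J_\lambda$ be the ideal generated by the $n$ elements $f_i+\sum_j\lambda_{ij}u_j$.
\end{setup}

If $k$ is perfect, Proposition~\ref{quoted}(b) puts every ideal $I$, with any minimal $*$-reduction $J$, in this form. In that case part (b) of the next lemma is \cite[Lemma~3.3]{FVV}, which rests on \cite{Vr2}. Part (a) is a Nakayama lemma of the kind found in \cite{Ep}. We include a proof because we need arbitrary residue fields.

\begin{lemma}\label{minred}
Assume Setup~\ref{setup}.
\begin{enumerate}[\upshape(a)]
\item If $L$ is an ideal with $J\subseteq(L+J^{*sp})^*$, then $J\subseteq L^*$.
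\item The minimal $*$-reductions of $I$ are the ideals $J_\lambda$, and every $*$-reduction contains one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are $c\ne0$ and $q_0$ such that $cJ\q\subseteq L\q+\m^{[q/q_0]}J\q$ for $q\gg0$. The determinant trick gives $(c^n+\epsilon_q)J\q\subseteq L\q$ with $\epsilon_q\in\m^{[q/q_0]}$. If some $f_i\notin L^*$, Proposition~\ref{quoted}(a) puts $c^n$ in every power of $\m$, which is impossible.

(b) Each $J_\lambda$ is a $*$-reduction by (a), since $J\subseteq J_\lambda+U$. Put $V=U+\m J\subseteq J^{*sp}$. By (a) and $*$-independence, the $f_i$ form a basis of the $k$-vector space $I/V$.

Let $L$ be a $*$-reduction and suppose that $L+V\ne I$. After renumbering, $L\subseteq L'+V$ for an ideal $L'=(f_2-c_2f_1,\ldots,f_n-c_nf_1)$. By (a), $f_1\in (L')^*$. So for some $c\ne0$ and all $q\gg0$ there is a relation
\[\Bigl(c+\sum_{i\ge2}d_ic_i^q\Bigr)f_1^q-\sum_{i\ge2}d_if_i^q=0.\]
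Then $c\in\s(J\q)$ for $q\gg0$, contradicting Proposition~\ref{quoted}(a). Hence $L+V=I$, and $L+U=I$ by Nakayama's lemma. Thus $L$ contains some $J_\lambda$. Finally, each map $J_\lambda/\m J_\lambda\to I/V$ is bijective, so there are no proper inclusions among the $J_\lambda$.
\end{proof}

The next lemma is a variant of an argument that goes back to \cite{HS}; compare \cite[Lemma~3.1]{PU}.

\begin{lemma}\label{pencil}
Let $D\subseteq A$ be modules over a ring, and let $\varphi\colon D\to A$ be a linear map whose image has finite length $\delta$. Let $\Lambda$ be a set of more than $\delta$ units whose pairwise differences are units. Then $\bigcap_{\lambda\in\Lambda}(1+\lambda\varphi)(D)\subseteq D$.
\end{lemma}

\begin{proof}
We use induction on $\delta$. The claim is clear if $\varphi(D)\subseteq D$. Otherwise $D'=\varphi^{-1}(D)$ satisfies $\varphi(D')\subsetneq\varphi(D)$. Suppose that $a=b_\lambda+\lambda\varphi(b_\lambda)$ with $b_\lambda\in D$ for all $\lambda\in\Lambda$. Fix $\rho\in\Lambda$, and for $\lambda\ne\rho$ put $c_\lambda=(\lambda b_\lambda-\rho b_\rho)/(\lambda-\rho)$. Then
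\[\varphi(c_\lambda)=\frac{b_\rho-b_\lambda}{\lambda-\rho}\in D
\qquad\text{and}\qquad c_\lambda+\lambda\varphi(c_\lambda)=b_\rho .\]
The induction hypothesis for $D'$ and $\Lambda\setminus\{\rho\}$ gives $b_\rho\in D'$. Therefore $a=b_\rho+\rho\varphi(b_\rho)\in D$.
\end{proof}

\begin{theorem}\label{criterion}
Assume Setup~\ref{setup} and put $K=J:I$. Let $\delta_j\le\infty$ be the length of $(u_j(J:u_j)+JK)/JK$.
\begin{enumerate}[\upshape(a)]
\item Suppose that $\s(J)\subseteq K$ and $IK=JK$. If $k$ is finite, suppose also that $\delta_j\le|k|-2$ for all $j$. Then $\score{I}\subseteq JK$.
\item If $UK\subseteq(\m K+\tau)I$, then $IK\subseteq\score{I}$.
\item Under the hypotheses of both {\rm(a)} and {\rm(b)}, $\score{I}=JK=IK$. In particular, this holds if $k$ is infinite, $\s(J)\subseteq K$ and $UK\subseteq(\m K+\tau)J$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite[Theorem~3.4]{FVV} are that $\s(J)\subseteq K$ and all $\delta_j=0$ in part (a), and that $UK\subseteq\m JK$ in part (b). The vanishing of all $\delta_j$ implies $IK=JK$, so that theorem is a special case, for finite and infinite $k$ alike.

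\begin{proof}
(a) Put $A=R/K$. Since $\s(J)\subseteq K$, the maps $\pi_i\colon J\to A$ given by $\sum_l a_lf_l\mapsto\overline{a_i}$ are well defined. The intersection of their kernels is $JK$. We fix $i$ and show that $\pi_i(\score{I})=0$.

Put $D_j=(J:u_j)/K\subseteq A$, so that $\bigcap_jD_j=0$. Since $Ku_j\subseteq JK$, there is a map $\varphi_j\colon D_j\to A$ with $\varphi_j(\overline g)=\pi_i(gu_j)$. Its image has length at most $\delta_j$. Let $\Lambda\subseteq R$ be a set of representatives for $k\setminus\{0\}$. For $x\in\score{I}$ and $\lambda\in\Lambda$, Lemma~\ref{minred} lets us write $x=\sum_lb_lf_l+\lambda b_iu_j$. As $x\in J$, we have $b_i\in J:u_j$. Thus
\[\pi_i(x)\in(1+\lambda\varphi_j)(D_j)\qquad\text{for all $j$ and all $\lambda\in\Lambda$}.\]
If $k$ is finite, Lemma~\ref{pencil} gives $\pi_i(x)\in\bigcap_jD_j=0$.

Let $k$ be infinite and suppose that $\pi_i(\score{I})\ne0$. Choose an element $a$ of this module whose annihilator is a prime $P$, and fix $j$. On the kernel of $1+\lambda\varphi_j$, the map $\varphi_j$ is multiplication by $-1/\lambda$. These scalars have unit differences, so the sum of the kernels is direct. As $D_j$ is Noetherian, $1+\lambda\varphi_j$ is injective for infinitely many $\lambda\in\Lambda$. For these $\lambda$, the equation $a=(1+\lambda\varphi_j)(b)$ forces $Pb=0$. Apply Lemma~\ref{pencil} over $R_P$ to the finite length module $(0:_{D_j}P)_P\subseteq A_P$. It gives $a/1\in(D_j)_P$. This holds for all $j$, so $a/1=0$, contrary to the choice of $P$.

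(b) Let $L=J_\lambda$. Then $I=L+U$ and $\tau I\subseteq L$. Hence $IK\subseteq L+UK\subseteq L+\m IK$, and Nakayama's lemma gives $IK\subseteq L$.

(c) Combine (a) and (b). For the last assertion, note that $\tau\subseteq K$, so $UK\subseteq(\m K+\tau)J$ implies $IK=JK$.
\end{proof}

For a general minimal $*$-reduction, the inclusion in part (a) needs no colon conditions. This yields a tight closure counterpart of the description of balanced ideals in \cite[Theorem~2.6]{CPU2}, with no hypotheses on residual intersections.

\begin{theorem}\label{balanced}
Assume Setup~\ref{setup} with $k$ infinite. There is a polynomial $h\in R[T]\setminus\m R[T]$, where $T=(T_{ij})$ is an $n\times s$ matrix of variables, such that
\[\score{I}\subseteq J_\lambda(J_\lambda:I)\quad\text{whenever $h(\lambda)$ is a unit.}\]
Moreover, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\score{I}=I(L:I)$ for every minimal $*$-reduction $L$ of $I$.
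\item The ideal $L:I$ is the same for all minimal $*$-reductions $L$ of $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $F_i=f_i+\sum_jT_{ij}u_j$ and let $x\in\score{I}$. Fix $t\geq 1$ and a coefficient field $k$ of $B=R/\m^t$. For $\lambda\in k^{n\times s}$, the $k$-linear map $B^n\to B$ defined by the $F_i(\lambda)$ has $x$ in its image. Its matrix depends polynomially on $\lambda$. Since $k$ is infinite, appending the column $x$ to this matrix does not increase its rank over $k(T)$. Hence $x\in(\underline F)R(T)+\m^tR(T)$. By Krull's intersection theorem, $x\in(\underline F)R(T)$.

Since $\score{I}$ is finitely generated, it lies in $(\underline F)R[T]_h$ for some $h\notin\m R[T]$. Write $x=\sum_la_lF_l$ in $R[T]_h$ and differentiate with respect to $T_{ij}$. This gives
\[a_iu_j=-\sum_l\frac{\partial a_l}{\partial T_{ij}}F_l .\]
If $h(\lambda)$ is a unit, substituting $\lambda$ for $T$ shows that $a_i(\lambda)\in J_\lambda:U=J_\lambda:I$. Thus $x\in J_\lambda(J_\lambda:I)$.

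If (b) holds with common value $K$, then $IK\subseteq\score{I}\subseteq J_\lambda K\subseteq IK$ for any such $\lambda$, which proves (a). If (a) holds, then $I(L:I)\subseteq L'$ for any two minimal $*$-reductions $L$ and $L'$. So $L:I\subseteq L':I$, and (b) follows by symmetry.
\end{proof}

We turn to the closed formula, for which $R$ need not be normal or excellent. The first half of the proof describes the core as the contraction of a generic reduction. For Cohen--Macaulay rings such a description is due to Corso, Polini and Ulrich \cite{CPU1}. The connection between $I^{[q-1]}$ and generic linear combinations of generators appears in \cite{HTW}.

\begin{theorem}\label{maincore}
Let $R$ be a Noetherian local ring of characteristic $p>0$ with infinite residue field. Let $J\subseteq I$ be ideals such that $J$ is generated by a regular sequence $f_1,\ldots,f_n$ with $n\ge1$, and $I^{r+1}=JI^r$. Then
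\[\core{I}\subseteq J\q:(I^{[q-1]})^n\]
for every $q$, and equality holds if $q>n(\mu(I^{r+1})-1)$.
\end{theorem}

\begin{proof}
Write $I=(g_1,\ldots,g_l)$, let $T=(T_{ij})$ be an $n\times l$ matrix of variables, and put
\[F_i=f_i+\sum_jT_{ij}g_j,\qquad C=(\underline F)R(T)\cap R,\qquad Q=(f_1^{r+1},\ldots,f_n^{r+1}).\]
For $G\in R[T]$, let $\mathfrak c(G)$ be the ideal of $R$ generated by the coefficients of $G$.

\emph{Step 1: a link of bounded degree.} Let $z_1,\ldots,z_\nu$ generate $I^{r+1}$, where $\nu=\mu(I^{r+1})$. Write $z_a=\sum_ih_{ai}f_i$ with $h_{ai}\in I^r$. Since $h_{ai}g_j\in I^{r+1}$, there is a $\nu\times\nu$ matrix $E$ of linear forms in $T$ such that
\begin{equation}\label{matrix}
(h_{ai})\,\underline F=(1+E)\,\underline z .
\end{equation}
Put $\Delta=\det(1+E)$, so that $\Delta(0)=1$. Multiply \eqref{matrix} by the adjugate of $1+E$ and express each $f_i^{r+1}$ in terms of $\underline z$. We obtain
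\[\Delta f_i^{r+1}=\sum_{j=1}^nM_{ij}F_j\qquad\text{with }\deg M_{ij}\le\nu-1 .\]
The polynomial $P=\det(M_{ij})$ has degree at most $n(\nu-1)$.

Let $R\to S$ be a flat local homomorphism of Noetherian local rings, and let $R[T]\to S$ be an $R$-algebra map that sends $\Delta$ to a unit. By Proposition~\ref{link}, $\underline F$ is a regular sequence in $S$ and
\begin{equation}\label{colon}
(\underline F)S=QS:_SP .
\end{equation}

\emph{Step 2: $\core{I}=C=Q:\mathfrak c(P)$.} A polynomial with a unit coefficient is a nonzerodivisor on $(R/Q)[T]$, so $QR(T)\cap R[T]=QR[T]$. Hence \eqref{colon} with $S=R(T)$ gives $C=Q:\mathfrak c(P)$.

Let $\Omega$ be the set of $\lambda\in R^{n\times l}$ for which $\Delta(\lambda)$ is a unit. For $\lambda\in\Omega$, the ideal $(\underline F(\lambda))$ is a reduction of $I$ by \eqref{matrix}, and it equals $Q:P(\lambda)$ by \eqref{colon} with $S=R$. Since $k$ is infinite, the monomials occurring in $P$ are linearly independent as functions on the nonempty open set $\{\overline\Delta\ne0\}$ of $k^{n\times l}$. So there are points of $\Omega$ at which the values of these monomials form an invertible matrix over $R$. It follows that the elements $P(\lambda)$, for $\lambda\in\Omega$, generate $\mathfrak c(P)$. Since $0\in\Omega$, we get
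\[\core{I}\subseteq\bigcap_{\lambda\in\Omega}(\underline F(\lambda))=C\subseteq J .\]

Any reduction of $I$ contains a reduction $J'=(f_1',\ldots,f_n')$. The $f_i'$ form a regular sequence because $\sqrt{J'}=\sqrt J$. Choose $\lambda\in R^{n\times l}$ with $f_i'=F_i(\lambda)$ for all $i$. The $R$-automorphism $T\mapsto T+\lambda$ of $R(T)$ sends $F_i$ to $f_i'+\sum_jT_{ij}g_j$. Thus $J'$ defines the same ideal $C$ as $J$ does, and the argument above gives $C\subseteq J'$. Hence $C=\core{I}$.

\emph{Step 3: truncation.} Let $S=R[T]/(T_{ij}^q:i,j)$. This ring is local, $\Delta$ is a unit in it, and it is free over $R$ on the monomials with all exponents less than $q$. By \eqref{colon}, an element $x\in R$ lies in $(\underline F)S$ if and only if the coefficients of those monomials in $xP$ lie in $Q$. Therefore
\[C\subseteq(\underline F)S\cap R,\quad\text{with equality if }q>n(\nu-1).\]

On the other hand, $f_i^q=F_i^{q-1}\cdot F_i$ in $S$. Proposition~\ref{link} gives
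\[(\underline F)S=J\q S:_S(F_1\cdots F_n)^{q-1}.\]
The $F_i$ involve disjoint sets of variables. So all exponents in $(F_1\cdots F_n)^{q-1}$ are less than $q$, and its coefficients generate $\prod_i\mathfrak c(F_i^{q-1})$. Consequently
\[(\underline F)S\cap R=J\q:\prod_{i=1}^n\mathfrak c(F_i^{q-1}).\]

It remains to show that $\mathfrak c(F_i^{q-1})=I^{[q-1]}$. Write $F_i^{p-1}=\sum_\gamma c_\gamma T^\gamma$. All exponents here are less than $p$. The $c_\gamma$ generate $I^{p-1}$, because the multinomial coefficients of order $p-1$ are units. If $q=p^e$, then
\[F_i^{q-1}=\prod_{t=0}^{e-1}(F_i^{p-1})^{p^t}
=\sum_{\gamma_0,\ldots,\gamma_{e-1}}c_{\gamma_0}c_{\gamma_1}^p\cdots c_{\gamma_{e-1}}^{p^{e-1}}\,T^{\gamma_0+p\gamma_1+\cdots+p^{e-1}\gamma_{e-1}}.\]
The monomials in this sum are distinct, by uniqueness of base $p$ expansions. So the coefficients generate $I^{[q-1]}$.
\end{proof}

The formula of \cite{PU} for these ideals follows, without a Gorenstein or Cohen--Macaulay hypothesis. We use the identities
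\begin{equation}\label{monomial}
J^{a+b}:J^b=J^a,\qquad J^{[p]}:J^{n(p-1)+1-t}=J^t\quad(1\le t\le p).
\end{equation}
They hold when the $f_i$ are variables over $\mathbb F_p$. They hold for every regular sequence because $X_i\mapsto f_i$ makes $R$ flat over $\mathbb F_p[X_1,\ldots,X_n]_{(X_1,\ldots,X_n)}$.

\begin{cor}\label{bounds}
Under the hypotheses of Theorem~\ref{maincore},
\[J^{r+1}:I^r\ \subseteq\ \core{I}\ \subseteq\ J^p:I^{p-1}\ \subseteq\ J^2:I\ =\ J(J:I).\]
If $p>r$, then $\core{I}=J^{r+1}:I^r$.
\end{cor}

\begin{proof}
For $q\gg0$ we have $(I^{[q-1]})^n\subseteq I^{n(q-1)}=J^{n(q-1)-r}I^r$ and $J^{n(q-1)+1}\subseteq J\q$. This gives the first inclusion. Taking $q=p$ and using \eqref{monomial} gives
\[\core{I}\subseteq J^{[p]}:I^{n(p-1)}\subseteq J^{[p]}:J^{(n-1)(p-1)}I^{p-1}=J^p:I^{p-1}.\]
Next, $J^p:I^{p-1}\subseteq J^p:J^{p-2}I=J^2:I$. This last ideal lies in $J^2:J=J$, and it equals $J(J:I)$ because $J/J^2$ is free over $R/J$ on the $f_i$. If $p>r$, then $J^p:I^{p-1}=J^p:J^{p-1-r}I^r=J^{r+1}:I^r$.
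\end{proof}

We can now compute the $*$-core. For Cohen--Macaulay normal domains with infinite perfect residue field, the equality $\score{I}=\core{I}$ below follows from \cite[Theorem~4.8]{FV}.

\begin{theorem}\label{main}
Let $R$ be a Noetherian local ring of characteristic $p>0$ with infinite residue field. Let $J$ be generated by a regular sequence of length $n\ge1$, let $J\subseteq I\subseteq J^*$, and choose $r$ with $I^{r+1}=JI^r$.
\begin{enumerate}[\upshape(a)]
\item Every reduction of $I$ is a $*$-reduction, and for all $q>n(\mu(I^{r+1})-1)$,
\[\score{I}=\core{I}=J\q:(I^{[q-1]})^n .\]
\item If $I(J:I)=J(J:I)$, then $\score{I}=J(J:I)$. The converse holds if $n\ge2$ or $p$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $L$ be a reduction of $I$. Choose $c\in R^0$ with $cI\q\subseteq J\q$ for $q\gg0$. The ideal $J\q$ is generated by a regular sequence, $(I\q)^{r+1}=J\q(I\q)^r$, and $L\q$ is a reduction of $I\q$. By Corollary~\ref{bounds}, for $q\gg0$,
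\[c^{r+1}I\q\subseteq(J\q)^{r+1}:(I\q)^r\subseteq\core{I\q}\subseteq L\q .\]
Thus $I\subseteq L^*$. The formula now follows from Theorem~\ref{maincore}.

(b) Put $K=J:I$. If $IK=JK$, then $JKI^r=J^{r+1}K$. So $JK\subseteq J^{r+1}:I^r$, and all the inclusions in Corollary~\ref{bounds} are equalities. Conversely, suppose that $\score{I}=JK$ and $n(p-1)\ge2$. Theorem~\ref{maincore} with $q=p$ gives $JK\cdot J^{n(p-1)-2}I^2\subseteq J^{[p]}$. By \eqref{monomial}, $KI^2\subseteq J^2$. Hence $IK\subseteq J^2:I=JK$.
\end{proof}

We return to ideals whose $*$-reductions need not be complete intersections. Let $R$ be excellent and normal with $\tau\ne R$, and fix a regular sequence $x,y\in\tau$. By the Artin--Rees lemma there is an integer $b\geq 0$ such that, for all $t\ge b$,
\begin{equation}\label{AR}
\tau^t\cap(x,y)\subseteq(x,y)\tau^{t-b}\qquad\text{and}\qquad\tau^t:x\subseteq\tau^{t-b}.
\end{equation}
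An inclusion like the second is used in \cite[Lemma~3.10]{FVV}. The first lets us construct the ideal $U$ of Setup~\ref{setup} without a perfect residue field and without passing to Frobenius powers.

\begin{lemma}\label{split}
With this notation, let $J\subseteq I\subseteq J^*$, let $f_1,\ldots,f_n$ generate $J$ minimally, and suppose that $\s(J)\subseteq\tau^{2b+2}$. Then there is an ideal $U$ with $I=J+U$ such that
\begin{equation}\label{coeff}
\textstyle\sum_ig_if_i\in U\quad\Longrightarrow\quad g_1,\ldots,g_n\in\tau^2 .
\end{equation}
Moreover, the $f_i$ are $*$-independent and $U\subseteq J^{*sp}$.
\end{lemma}

\begin{proof}
Put $U=I\cap(\tau^{b+2}J:x)$. Given $v\in I$, write $xv=\sum\alpha_if_i$ and $yv=\sum\beta_if_i$. Then
\[y\alpha_i-x\beta_i\in\s(J)\cap(x,y)\subseteq(x,y)\tau^{b+2}.\]
Since $x,y$ is a regular sequence, $\alpha_i=xr_i+\alpha_i'$ with $r_i\in R$ and $\alpha_i'\in\tau^{b+2}$. Then $v-\sum r_if_i\in U$, which proves $I=J+U$. If $\sum g_if_i\in U$, then $xg_i\in\tau^{b+2}+\s(J)=\tau^{b+2}$, so $g_i\in\tau^2$ by \eqref{AR}.

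Put $L_i=(f_1,\ldots,\widehat{f_i},\ldots,f_n)+U$. By \eqref{coeff}, $L_i:f_i\subseteq\tau^2$. Since $\tau\not\subseteq\tau^2$, we get $f_i\notin L_i^*$. In particular the $f_i$ are $*$-independent. For $u\in U\subseteq J^*$, choose $c\ne0$ such that $cu^q=\sum_id_{iq}f_i^q$ for $q\gg0$. By Proposition~\ref{quoted}(a), $d_{iq}\in L_i\q:f_i^q\subseteq\m^{[q/q_0]}$ for a fixed $q_0$. Hence $u^{q_0}\in(\m J^{[q_0]})^*$.
\end{proof}

\begin{theorem}\label{deep}
Let $R$ be an excellent normal local ring of characteristic $p>0$, with arbitrary residue field. There is an integer $N$, depending only on $R$, with the following property. If an ideal $I$ has a $*$-reduction $J$ with $\s(J)\subseteq\tau^N$, then $J$ is a minimal $*$-reduction, and
\[\score{I}=L(L:I)=I(L:I)\]
for every minimal $*$-reduction $L$ of $I$.
\end{theorem}

\begin{proof}
If $\tau=R$ or $I=0$, then $I$ is its only $*$-reduction and the claim is clear. Otherwise take $N=2b+2$ and $U=(u_1,\ldots,u_s)$ as in Lemma~\ref{split}. By Lemma~\ref{minred}, $J$ is minimal and $L=J_\lambda$ for some $\lambda$. The generators of $J_\lambda$ are congruent to the $f_i$ modulo $U$, so they also satisfy \eqref{coeff}. The second paragraph of the preceding proof then shows that $L$ and $U$ satisfy Setup~\ref{setup}.

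Put $K=L:I$, which contains $\tau$. By \eqref{coeff}, $\s(L)\subseteq K$ and $U\cap L\subseteq\tau^2L\subseteq\m KL$. The ideals $UK$ and $u_j(L:u_j)$ all lie in $U\cap L$. So Theorem~\ref{criterion}(c) applies to $L$, with all $\delta_j=0$.
\end{proof}

\begin{cor}\label{frob}
Let $R$ be an excellent normal local ring of characteristic $p>0$. The conclusion of Theorem~\ref{deep} holds for the following ideals.
\begin{enumerate}[\upshape(a)]
\item Every ideal with a $*$-reduction $J\subseteq\tau^{N'}$ generated by part of a system of parameters. Here $N'$ depends only on $R$, which need not be Cohen--Macaulay.
\item The ideals $I\q$ for $q\gg0$, where $I$ is any ideal, provided that $\tau$ is $\m$-primary.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $\tau\ne R$.

(a) Take $N'=3b+2$. Colon capturing, which holds in excellent local domains (see \cite[Chapter~3]{Hu}), gives $\s(J)\subseteq J^*$. So $x\,\s(J)\subseteq J\subseteq\tau^{3b+2}$, and $\s(J)\subseteq\tau^{2b+2}$ by \eqref{AR}.

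(b) Discarding generators of $I$ one at a time, we find a $*$-reduction $J$ with $*$-independent generators. Then $J\q$ is a $*$-reduction of $I\q$, and $\s(J\q)\subseteq\m^{[q/q_0]}\subseteq\tau^N$ for $q\gg0$.
\end{proof}

\section{Examples}

All the tight closure relations in this section come from one observation.

\begin{obs}\label{square}
If $R$ is a domain and $(y,z)$ is a reduction of $\m$, with $y\neq0$, then $\m^2\subseteq(y,z)^{*sp}$.
\end{obs}

\begin{proof}
If $\m^{r+1}=(y,z)\m^r$, then for $q\gg0$ we have
\[y^r\m^{2q}\subseteq(y,z)^{2q}=(y,z)^q(y,z)\q\subseteq\m^{[q/p]}(y,z)\q.\qedhere\]
\end{proof}

In the first example, Theorem~\ref{main} computes a $*$-core that none of the earlier formulas gives. Fouli \cite[Example~4.1]{Fo} found similar behavior for the core in a nonreduced ring.

\begin{exm}
Let $k$ be algebraically closed of characteristic $2$, and let $G_1,G_2\in k[y,z]$ be cubic forms with $G_1G_2$ squarefree. The ring
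\[R=k[[x_1,x_2,y,z]]/(x_1^3-G_1,\ x_2^3-G_2)\]
is a two-dimensional complete intersection with an isolated singularity, so it is normal. Put $J=(y,z)$ and $I=J+(x_1^2,x_2^2)\subseteq J^*$. Since $x_i^4\in J^3\subseteq J^{[2]}$, we have $I^{[2]}=J^{[2]}$. Hence $(I^{[q-1]})^2=I^2(J^{[2]})^{q-2}$. As $J\q:(J^{[2]})^{q-2}=J^{[2]}$, Theorem~\ref{main} gives
\[\score{I}=J^{[2]}:I^2=(y^2,\ z^2,\ x_1yz,\ x_2yz,\ x_1x_2y,\ x_1x_2z).\]
The last equality is a monomial computation in the ring
\[R/J^{[2]}=k[x_1,x_2,y,z]/(x_1^3,x_2^3,y^2,z^2).\]

The element $yz$ lies in $J(J:I)$ but not in $\score{I}$. The two bounds for the core in \cite[Remark~4.8]{PU} are also strict: for $t\ge2$,
\[J^{t+1}:I^t\ \subsetneq\ \score{I}\ \subsetneq\ J^{t+1}:\sum_{v\in I}(J,v)^t .\]
Indeed, $y^2$ is not in the left side, because $x_1^2x_2^2$ is part of a basis of $R$ over $k[[y,z]]$ and so $y^tx_1^2x_2^2\notin J^{t+1}$. The element $yz$ is in the right side, because $v^2\in J^2$ gives $(J,v)^t\subseteq J^{t-1}I$.
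\end{exm}

The residue field in Theorem~\ref{main} cannot be arbitrary. We use the ideal of \cite[Example~4.2]{FVV}.

\begin{exm}
Let $R=\mathbb F_2[[x,y,z]]/(x^5+y^5+z^5)$, $J=(y,z)$ and $I=J+(x^2)$. The minimal $*$-reductions are the ideals $(y+\lambda_1x^2,z+\lambda_2x^2)$ with $\lambda_i\in R$. Modulo such an ideal, $\m=(x)$ and $x^5=0$. Since $\lambda_1^2+\lambda_1\in\m$, we get $y^2+x^2y=(\lambda_1^2+\lambda_1)x^4=0$ in the quotient. Thus $y^2+x^2y\in\score{I}$.

After extending the residue field to $\overline{\mathbb F}_2$, this element is not in $(y+\lambda x^2,z)$ for $\lambda\in\overline{\mathbb F}_2\setminus\mathbb F_2$. Colon ideals commute with this flat extension. So Theorem~\ref{main} shows that $y^2+x^2y\notin J\q:(I^{[q-1]})^2$ for $q\gg0$.
\end{exm}

Next, the hypothesis on $\tau$ cannot be removed from Corollary~\ref{frob}(b) or from \cite[Theorem~3.11]{FVV}.

\begin{exm}
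Let $k$ be algebraically closed of characteristic $p\equiv1\pmod 3$, and let
\[R=k[[x_1,y_1,z_1,x_2,y_2,z_2]]/(x_1^3+y_1^3+z_1^3,\ x_2^3+y_2^3+z_2^3).\]
This complete intersection has singular locus of codimension two, so it is normal. It is $F$-pure by Fedder's criterion \cite{Fe}, since $(xyz)^{p-1}$ occurs in $(x^3+y^3+z^3)^{p-1}$. Put $J=(y_1,z_1,y_2,z_2)$ and $I=J+(x_1^2,x_2^2)$. Observation~\ref{square}, applied to each of the two cubic cones, gives $x_1^2,x_2^2\in J^{*sp}$. So $L=(y_1+x_1^2,z_1,y_2+x_2^2,z_2)$ is a $*$-reduction of $I$.

In $R/L=k[x_1,x_2]/(x_1^3,x_2^3)$ we have $y_1y_2=x_1^2x_2^2\ne0$. By $F$-purity, $(y_1y_2)^q\notin L\q$. Hence, for every $q$, the element $(y_1y_2)^q$ lies in $J\q(J\q:I\q)$ but not in $\score{I\q}$.
\end{exm}

Finally, once $J$ has one generator more than its height, the $*$-core can depend on the arithmetic of the residue field, even when that field is infinite and perfect.

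\begin{exm}
Let $p>5$, let $k$ be the perfect closure of $\mathbb F_p(t)$, and let $a\in\mathbb F_p$ be a nonsquare. The form $H=x^2-ay^2-tz^2$ has no nontrivial zero over $k$. Indeed, the $t$-adic value of $x^2-ay^2$ lies in $2\mathbb Z[1/p]$ for $(x,y)\ne0$, while that of $tz^2$ lies in $1+2\mathbb Z[1/p]$ for $z\ne0$. Choose a quintic form $G\in k[x,y,z]$ that meets the conic $H=0$ transversally, and put
\[R=k[[x,y,z,w]]/(H,\ w^5-G),\qquad J=(x,y,z),\qquad I=J+(w^2).\]
Then $R$ is the completed cone over a smooth complete intersection curve, so it is normal. It is free of finite rank over the weakly $F$-regular ring $k[[x,y,z]]/(H)$. Hence $x,y,z$ are $*$-independent and $\s(J)\subseteq J$. Since $(x,y)$ is a reduction of $\m$, we have $w^2\in J^{*sp}$. By Lemma~\ref{minred}, the minimal $*$-reductions are the ideals
\[L_\lambda=(x-\lambda_1w^2,\ y-\lambda_2w^2,\ z-\lambda_3w^2),\qquad\lambda\in R^3 .\]

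Modulo $L_\lambda$ we have $\m=(w)$, $w^5=0$, $H(\lambda)w^4=0$ and $xw^2=\lambda_1w^4$. If $\lambda_1$ is a unit, then so is $H(\lambda)$, and $w^4=0$. If $\lambda_1\in\m$, then $\lambda_1w^4=0$. Thus $xw^2\in\score{I}$.

Now let $k'=k(\sqrt a)$ and $R'=R\otimes_kk'$. The minimal $*$-reductions of $IR'$ have the same description. For $\lambda=(\sqrt a,1,0)$ we get $R'/L_\lambda=k'[w]/(w^5)$, in which $xw^2=\sqrt a\,w^4\ne0$. Therefore
\[\score{IR'}\ne\score{I}\,R' .\]
Sums, products, finite intersections, colons and Frobenius powers all commute with the flat map $R\to R'$, and $\m R'$ is the maximal ideal of $R'$. So no single expression in $I$, $J$ and $\m$ built from these operations gives the $*$-core in both rings.

Here $J:I=J+(w^3)$, so $xw^2\notin J(J:I)$. Thus the hypothesis $IK=JK$ cannot be dropped from Theorem~\ref{criterion}(a), and the inclusion in Theorem~\ref{balanced} can fail for special $\lambda$.
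\end{exm}

\end{document}
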